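\documentclass[12pt]{article}

\usepackage{amssymb,latexsym,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\begin{trivlist}\item {\it
       Proof.\,}}{\mbox{}~\hfill~$\Box$\end{trivlist}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title{Normal Toric Ideals of Codimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A toric ideal of codimension three is normal if and only if it has a squarefree
initial ideal, and the Gr\"obner basis can be taken to have at most seven elements.
Neither number can be improved. In contrast with codimension two, it may be
impossible to choose such a Gr\"obner basis to be a minimal generating set.
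\end{abstract}

\section{Introduction}

Fix a $d\times n$ matrix $\A$ of rank $d$ with nonnegative integer entries and no
zero column, and put $L=\ker(\A)\cap\Z^n$. The toric ideal
$I_\A\subset\mathbb{K}[x_1,\ldots,x_n]$ is generated by the binomials
$x^{y^+}-x^{y^-}$ with $y\in L$, and its codimension is $n-d$. We say that $\A$ and
$I_\A$ are {\em normal} when $\R_{\geq0}\A\cap\Z\A=\mathbb{N}\A$.
Dueck, Ho\c{s}ten and Sturmfels \cite{DHS} showed that a normal toric ideal of
codimension at most two has a squarefree initial ideal whose reduced Gr\"obner basis
is a minimal generating set. In codimension four a squarefree initial ideal need not
exist, by an example of Bruns, Gubeladze, Henk, Martin and Weismantel \cite{BGHMW}.
We settle the remaining case, which to our knowledge was open.

\begin{theorem}\label{main}
If $I_\A$ is normal of codimension $3$, then it has a reduced Gr\"obner basis
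consisting of at most seven binomials, all with squarefree initial terms.
\end{theorem}

This is a consequence of the following description of normality.

\begin{theorem}\label{structure}
For $n-d=3$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] The matrix $\A$ is normal.
\item[(b)] For $k=2$ and $k=3$, every coset of $kL$ in $L$ contains a vector whose
coordinates are all at most $k-1$.
\item[(c)] There are a basis $p,q,v$ of $L$ and $\epsilon\in\{0,1\}$ such that all
coordinates of the following seven vectors are at most $1$:
\begin{equation}\label{seven}
v,\quad p,\quad p+v,\quad q,\quad q+v,\quad p+q+\epsilon v,\quad p+q+(\epsilon+1)v.
\end{equation}
\item[(d)] The ideal $I_\A$ has a squarefree initial ideal.
\end{itemize}
\end{theorem}

Section 2 shows that the vectors (\ref{seven}) give a Gr\"obner basis, and reduces
both theorems to the implication (b)$\Rightarrow$(c). That implication splits into
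two cases, treated in Sections 3 and 4. In Section 5 we show that nothing more can be
expected.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] In each codimension $\geq3$ there is a normal toric ideal which has
squarefree initial ideals, but for none of them is the reduced Gr\"obner basis a
minimal generating set.
\item[(ii)] Some normal toric ideal of codimension $3$ needs seven generators.
\item[(iii)] {\rm \cite{BGHMW}} In each codimension $\geq4$ there is a normal toric
ideal with no squarefree initial ideal.
\end{itemize}
\end{theorem}

Thus the first assertion of \cite[Theorem 1]{DHS} holds precisely in codimension at
most three, and the second precisely in codimension at most two.

\smallskip

An initial ideal of $I_\A$ is squarefree exactly when the associated regular
triangulation is unimodular, meaning that each maximal cone is spanned by a basis of
$\Z\A$; see \cite[Corollary 8.9]{St} and \cite[Theorem 6.5]{HT}. So every Hilbert
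basis with at most $d+3$ elements of a pointed $d$-dimensional cone has a regular
unimodular triangulation. In particular it has the integer Carath\'eodory property,
which fails for $d+4$ elements \cite{BGHMW}. Sturmfels asked whether every normal
toric ideal has a Cohen-Macaulay monomial initial ideal and, in the standard graded
case, a Gr\"obner basis of degree at most $d$. O'Shea and Thomas \cite{OT} proved
both for $\Delta$-normal configurations. These include all configurations with a
regular unimodular triangulation, so both answers are positive in codimension three.
Likewise every normal matrix of corank three gives rise to a Gomory family of integer
programs \cite{HT}.

Our starting point is Seb\H{o}'s rounding criterion for normality, as it is in
\cite{DHS}. We do not use free resolutions, and work instead with the relations that
have a squarefree term. The patterns (\ref{seven}) have appeared in other settings.
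Up to sign they are the Voronoi vectors attached to a superbase \cite{CS}. For
$\epsilon=0$ they are the subset sums that give Gr\"obner bases of sandpile ideals
\cite{CRS}. The case $\epsilon=1$ was suggested by Batyrev's five primitive relations
for toric manifolds of Picard number three \cite{Ba}.

\section{Frames}

Throughout Sections 2--4 the lattice $L$ has rank three. We regard the Gale diagram
of $\A$ as the set $\B$ of coordinate functions on $\ker(\A)$, and define
$$h(y)=\max_{b\in\B}b(y),\qquad S=\{s\in L: h(s)=1\}.$$
The function $h$ is subadditive, positively homogeneous and integral on $L$. It is
positive away from the origin, since $\A$ is nonnegative with no zero column. Hence
$S$ is a finite set of primitive vectors, and we shall constantly use the fact that
\begin{equation}\label{round}
y\in L\setminus\{0\}\ \hbox{ and }\ h(y)<2\quad\Longrightarrow\quad y\in S.
\end{equation}
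For $s\in S$ put $F(s)=\{b\in\B:b(s)=1\}$. This nonempty set records the variables
in the squarefree monomial $x^{s^+}$. Two linearly independent vectors $s,t\in S$ are
{\em partners} if $s+t\in S$, or equivalently if $F(s)\cap F(t)=\emptyset$. A basis
as in Theorem \ref{structure}(c) is called a {\em frame}.

\begin{lemma}\label{partners}
\begin{itemize}
\item[(i)] If $s_1,\ldots,s_m$ are pairwise partners, then
$h(\sum\lambda_is_i)\leq\max\lambda_i$ for all $\lambda_i\geq0$. If they are also
linearly independent, they form a basis of the lattice points in their span.
\item[(ii)] Three linearly independent pairwise partners form a frame.
\item[(iii)] A basis $p,q,v$ of $L$ is a frame if $p$, $q$ and some $p+q+kv$ with
$k\in\Z$ are partners of $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $b\in\B$ is positive on at most one $s_i$, which gives the inequality in (i). A
lattice point with all $\lambda_i\in[0,1)$ therefore has $h<1$, and is zero. This
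proves (i), and (ii) follows with $\epsilon=0$.

In (iii) suppose first that $k\leq0$. If $b(p)=b(q)=1$ then $b(v)\leq0$, so
$b(p+q+kv)\geq2$, which is impossible. Thus $p$ and $q$ are partners and (ii)
applies. If $k\geq1$, then the values of $b$ at $p+q+v$ and $p+q+2v$ are at most
$b(p+q+(k+1)v)\leq1$ when $b(v)\geq0$, and at most $2+b(v)\leq1$ when $b(v)<0$. So
we have a frame with $\epsilon=1$.
\end{proof}

\begin{proposition}\label{gb}
Given a frame, the binomials $x^{s^+}-x^{s^-}$, with $s$ in the list
{\rm (\ref{seven})}, form a Gr\"obner basis of $I_\A$ with initial terms $x^{s^+}$
for a suitable term order.
\end{proposition}

\begin{proof}
Choose $w\in\R^n$ having positive inner product with $p$, $q$ and $v$. After adding a
multiple of the sum of the rows of $\A$, we may assume $w>0$. Refine $w$ to a term
order. The initial ideal is generated by monomials $x^{y^+}$ with
$y=ip+jq+kv\in L\setminus\{0\}$ and $w\cdot y\geq0$. For such $y$, one of $i,j,k$ is
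positive. We must find $s$ in (\ref{seven}) with $b(y)>0$ for all $b\in F(s)$, since
then $x^{s^+}$ divides $x^{y^+}$.

If $\epsilon=0$, let $s$ be the sum of the basis vectors that have a positive
coefficient in $y$. A form $b\in F(s)$ equals $1$ on one of them, vanishes on the
rest of them, and is nonpositive on the other basis vectors. Hence $b(y)>0$.

If $\epsilon=1$, identify $b\in\B$ with $(\alpha,\beta,\gamma)=(b(p),b(q),b(v))$. All
three entries are at most $1$. If $\gamma=0$ then $\alpha+\beta\leq1$. If $\gamma=1$
then $\alpha,\beta\leq0$ and $\alpha+\beta\leq-1$. Up to exchanging $p$ and $q$, the
following table covers all cases.
$$
\begin{array}{l|c|l}
\hbox{condition on } y & s & \hbox{possible elements of } F(s)\\ \hline
i,j>0,\ k<i+j & p+q+v & (1,0,0),\ (0,1,0),\ (1,1,-1)\\
i,j>0,\ k\geq i+j & p+q+2v & (1,0,0),\ (0,1,0),\ (-1,0,1),\ (0,-1,1)\\
i>0\geq j,\ k>j & p+v & (1,\beta,0),\ \beta\leq0;\quad (0,\beta,1),\ \beta\leq-1\\
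i>0\geq j\geq k & p & (1,\beta,\gamma),\ \gamma\leq0,\ \beta+\gamma\leq0\\
i,j\leq0<k & v & (\alpha,\beta,1),\ \alpha,\beta\leq0
\end{array}
$$
In each row $b(y)=\alpha i+\beta j+\gamma k$ is positive. For the fourth row, write
it as $i+(\beta+\gamma)j+\gamma(k-j)$.
\end{proof}

This proves (c)$\Rightarrow$(d) in Theorem \ref{structure}. The implication
(d)$\Rightarrow$(a) holds because the cone of $\A$ then has a unimodular
triangulation. Seb\H{o}'s criterion (\cite{Se}, see \cite[Proposition 3]{DHS}) says
that $\A$ is normal if and only if for every real $\xi\in\ker(\A)$ there is $y\in L$
with $y\leq\lceil\xi\rceil$. Applied to $\xi=-u/k$ with $u\in L$, it gives
$h(u+ky)<k$. Hence (a)$\Rightarrow$(b).

It remains to construct a frame, and {\em in the next two sections we assume {\rm (b)}.}
The {\em class} of a vector is its image in $L/2L$. Condition (b) for $k=2$ says that
$S$ meets all seven nonzero classes. Elements of $S$ in different classes are not
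proportional, since they are primitive. A {\em plane} is a saturated sublattice
$H\subset L$ of rank two. A {\em level function} for $H$ is a surjective linear form
$\ell:L\to\Z$ with kernel $H$.

\section{Exceptional Triangles}

An {\em exceptional triangle} consists of three vectors $s_1,s_2,s_3\in S$ that sum
to zero and generate a plane, no two of them being partners. This is the only case in
which we need condition (b) for $k=3$. We shall use the classification of lattice
polygons without interior lattice points \cite{Ar,Ra}: such a polygon either lies
between two consecutive lattice lines or is twice a unimodular triangle.

\begin{proposition}\label{triangle}
If $S$ contains an exceptional triangle, then $L$ has a frame.
\end{proposition}

\begin{proof}
Let $H$ be the plane generated by the triangle and $\ell$ a level function. Indices
are read modulo $3$. The {\em type} of $b\in\B$ is the triple
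$(b(s_1),b(s_2),b(s_3))$ up to permutation. It is $(0,0,0)$, $(1,0,-1)$ or
$(1,1,-2)$. As no two of the $s_i$ are partners, there are $b_1,b_2,b_3\in\B$ with
$b_i(s_i)=-2$ and $b_i(s_j)=1$ for $j\neq i$. Their sum vanishes on $H$, so
$b_1+b_2+b_3=\tau\ell$ for some $\tau\in\Z$.

The three differences $s_i-s_{i+1}$ are congruent modulo $3H$ to $\delta=s_1-s_2$.
Call $y\in L$ {\em good} if $y\equiv\pm\delta \pmod{3L}$ and $h(y)\leq2$. By (b),
good vectors exist for both signs. If $b$ has type $(0,0,0)$ or $(1,1,-2)$, then $3$
divides $b(\delta)$, and therefore
\begin{equation}\label{nonpos}
b(y)\leq0\quad\hbox{for every good } y.
\end{equation}
The level $\ell(y)$ of a good vector is divisible by $3$. It is nonzero, because
$b_1,b_2,b_3$ are simultaneously nonpositive on $H$ only at the origin.

For a good $y\equiv\delta$ consider the lattice points
$$t_i=\tfrac13(y+2s_{i+1}+s_{i+2}),\qquad i=1,2,3.$$
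They lie at level $\ell(y)/3\neq0$ and have $h\leq5/3$, so they belong to $S$. They
satisfy $t_1+t_2+t_3=y$ and $t_{i-1}-t_i=s_i$. Thus they are linearly independent,
and they span a translate of a fixed unimodular triangle $T$ with edge vectors
$s_1,s_2,s_3$. Exchanging $s_1$ and $s_2$, we see that a good $y\equiv-\delta$ gives
a translate of $-T$ in the same way.

\smallskip\noindent{\em Step 1: we may assume that every good vector has $h=2$.}
Suppose $y$ is good and $h(y)=1$, say with $y\equiv\delta$. If
$b(t_{i-1})=b(t_{i+1})=1$, then $b(t_i)\leq-1$ and so $b(s_i)\geq2$, which is
impossible. Hence the $t_i$ are pairwise partners and form a frame. From now on we
exclude this case. Good vectors are then primitive: otherwise $y=2y_0$ with
$h(y_0)=1$, and $y_0\equiv-y \pmod{3L}$ is good.

\smallskip\noindent{\em Step 2: $\tau\neq0$.}
Suppose $\tau=0$. By (\ref{nonpos}), a good $y$ lies on the line $b_1=b_2=b_3=0$.
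Choose $s\in S$ in the class of $y$. The numbers $b_i(s)$ are even, are at most $1$
and sum to zero, so $s$ lies on the same line. Thus $s=\pm y$ is good, contrary to
Step 1.

Choose the sign of $\ell$ so that $\tau<0$. By (\ref{nonpos}) all good vectors then
have level at least $3$. In particular $\ell\notin\B$.

\smallskip\noindent{\em Step 3: for each sign there is a good vector of level $3$.}
Let $y$ be good with $\ell(y)=3k$ and $k\geq2$. The hexagon
$$D=\conv\{s_i-s_j:i\neq j\}=\{\rho\in\R H:|b_i(\rho)|\leq3,\ i=1,2,3\}$$
tiles $\R H$ under translation by $3H$, and its opposite edges differ by elements of
$3H$. The vectors of level $3$ that are congruent to $y$ modulo $3L$ form a coset of
$3H$. So one of them can be written $y'=y/k+\rho$ with $\rho\in D$. Since $y$ is
primitive, $\rho$ is not a lattice point, and hence not a vertex of $D$. Moving
$\rho$ to the opposite edge if necessary, we may assume $b_i(\rho)<3$ for all $i$.

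For $b$ of type $(0,0,0)$ or $(1,1,-2)$ we now get $b(y')<3$ from (\ref{nonpos}). A
form $b$ of type $(1,0,-1)$ has maximum $2$ on $D$, attained only at a vertex, so
$b(y')<2/k+2\leq3$. Thus $y'$ is good.

\smallskip\noindent{\em Step 4: the frame.}
Let $U=\{s\in S:\ell(s)=1\}$. This is the set of all lattice points of the polygon
$\conv U$, which contains translates of both $T$ and $-T$ by Step 3. If $u\in U$ were
an interior point, any $b\in F(u)$ would equal $1$ on the whole polygon, and so would
equal $\ell\notin\B$. Hence there is no interior lattice point.

We claim that the translate of $T$ is half of a parallelogram with vertices in $U$.
In twice a unimodular triangle this is true of each of the ten unimodular triangles.
Suppose instead that $U$ lies on two consecutive lattice lines. The translate of $T$
has an edge on one line, and the translate of $-T$ then has an edge on the other. So
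the third vertex of the translate of $T$ has a neighbor in $U$ on its own line, and
this neighbor completes the parallelogram.

After renumbering the $s_i$, the parallelogram has vertices $u$, $u+s_1$, $u+s_2$ and
$u'=u+s_1+s_2$. So $s_1$ and $s_2$ are partners of $u$. If $b(u)=b(u')=1$, then
$b(u+s_1)+b(u+s_2)=2$, which forces $b=1$ on all four vertices and $b=\ell$. Hence
$u'$ is also a partner of $u$. By Lemma \ref{partners}(iii), $s_1,s_2,u$ is a frame.
\end{proof}

\section{Normal but without exceptional triangles}

In this section we assume in addition that $S$ contains no exceptional triangle. The
first two lemmas produce partners.

\begin{lemma}\label{plane}
If $H$ is a plane and $S\cap H$ meets three classes, then $H$ contains a pair of
partners.
\end{lemma}

\begin{proof}
Choose representatives $s_1,s_2,s_3\in S\cap H$ of the three classes, each of least
Euclidean length. Any two of them, say $s$ and $t$, generate a sublattice of odd
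index $m$ in $H$. All nonzero lattice points of $\conv\{0,s,t\}$ lie on the segment
$[s,t]$, because $h<1$ on the rest of this triangle. By Pick's formula, $t-s=me$ with
$e\in H$. If $m\geq3$, then $s+2e$ and $t-2e$ are elements of $S$ in the same classes
as $s$ and $t$, and
$$\|s+2e\|^2+\|t-2e\|^2-\|s\|^2-\|t\|^2=(8-4m)\|e\|^2<0.$$
Hence $m=1$ for each pair, and $s_3=\pm s_1\pm s_2$. Either one of the three vectors
is the sum of the other two, or they sum to zero. In the second case two of them are
partners because the triangle is not exceptional.
\end{proof}

\begin{lemma}\label{pair}
The set $S$ contains a pair of partners.
\end{lemma}

\begin{proof}
Suppose not. Consider triples $s_1,s_2,s_3\in S$ whose classes are distinct and sum
to zero. By Lemma \ref{plane} every such triple is linearly independent. Choose one
for which the index $m$ of $\Lambda=\Z s_1+\Z s_2+\Z s_3$ in $L$ is least. The
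lattice $\Lambda+2L$ has index $2$ in $L$. If $m>2$, it contains a nonzero vector
$g=\sum\lambda_is_i$ with $0\leq\lambda_i<1$. Replacing every nonzero $\lambda_i$ by
$1-\lambda_i$ if necessary, we may assume $\sum\lambda_i\leq3/2$. Then $g\in S$, and
$g$ lies in the class of some $s_j$. Substituting $g$ for $s_j$ gives a triple with
determinant $\pm\lambda_jm$, a contradiction. So $m=2$.

The vector $z=(s_1+s_2+s_3)/2$ lies in $S$ by (\ref{round}). The vectors $e_i=z-s_i$
form a basis of $L$, with $z=e_1+e_2+e_3$. If $b\in F(z)$, then the integers
$b(e_i)=1-b(s_i)$ are nonnegative and sum to $1$. So $b$ belongs to the dual basis
$e_1^*,e_2^*,e_3^*$. Choose $t_i\in S$ in the class of $e_i$. As $t_i$ and $z$ are
not partners, $F(z)\cap F(t_i)$ is nonempty, and by parity its element is $e_i^*$.
Thus all three $e_i^*$ lie in $\B$, and $t_1=e_1-\alpha e_2-\beta e_3$ with
$\alpha,\beta$ even and nonnegative. Now
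$$(1+\alpha+\beta)\,e_1=t_1+\alpha s_3+\beta s_2$$
shows that $e_1\in S$. Since $e_1+s_1=z$, we have found partners after all.
\end{proof}

Next we examine the levels adjacent to a plane spanned by partners.

\begin{lemma}\label{slice}
Let $p,q$ be partners, let $\ell$ be a level function for their plane $H$, and put
$U=\{s\in S:\ell(s)=1\}$.
\begin{itemize}
\item[(i)] If $s\in S$ has odd level $k>0$, then $U$ contains a vector
$s/k+\lambda p+\mu q$ in the class of $s$, with $0\leq\lambda,\mu<2$.
\item[(ii)] Either $U$ lies on a line parallel to $p+q$, or two points of $U$ differ
by $p$ or by $q$.
\item[(iii)] If $U$ meets four classes, then $L$ has a frame.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{partners}(i), $p,q$ is a basis of $H$. The vectors of level $1$ in the
class of $s$ form a coset of $2H$, so one of them, say $s'$, has the form stated in
(i). As $ks'-s\in2H$, the integers $k\lambda$ and $k\mu$ are even. Hence
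$\lambda,\mu\leq2-2/k$ and $h(s')\leq2-1/k$. This proves (i).

For the rest, assume $U\neq\emptyset$ and use $p,q$ to identify the lattice points of
level $1$ with $\Z^2$. By (\ref{round}) and Lemma \ref{partners}(i), rounding up both
coordinates of a point of $\conv U$ gives a point of $U$. Moreover $U$ is closed
under coordinatewise maximum. Indeed, given $b\in\B$ we may assume $b(q)\leq0$, and
the maximum of two points is obtained from one of them by adding a nonnegative
multiple of $q$. So $U$ has a greatest element, which we take as the origin $(0,0)$.

Suppose $U$ is not contained in the diagonal. By symmetry it contains a point
$(-i,-j)$ with $i>j\geq0$. Rounding up $(-1,-j/i)$ gives $(-1,0)\in U$. This proves
(ii).

In (iii) we may therefore assume $(-1,0)\in U$. We claim that $U$ has two points in
row $-1$. Let $(i,-k)\in U$ with $k$ odd. The segments joining this point to $(0,0)$
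and to $(-1,0)$ cross row $-1$ at the abscissas $i/k$ and $(i+1)/k-1$. If $k$ does
not divide $i$, these round up to different integers. If $k$ divides $i$, then
$(i/k,-1)\in U$ lies in the class of $(i,-k)$. Since $U$ meets both classes with odd
second coordinate, the claim follows.

By convexity, row $-1$ contains two points $u$ and $u+p$ of $U$. So $q$, $u$ and the
point $(-1,0)$, which lies in $q+u+\Z p$, are partners of $p$. Lemma
\ref{partners}(iii) shows that $q,u,p$ is a frame.
\end{proof}

\begin{lemma}\label{two}
There is a basis of $L$ in which two vectors are partners of the third.
\end{lemma}

\begin{proof}
Take partners $p,q$ and a level function $\ell$ for their plane. Let $U_+$ and $U_-$
be the parts of $S$ at levels $1$ and $-1$. By Lemma \ref{slice}(i), applied to
$\pm\ell$, their union meets all four classes of odd level. If one of them contains
two points $u$ and $u+p$, then $q,u,p$ is the required basis. The same holds with $p$
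and $q$ exchanged.

Otherwise, by Lemma \ref{slice}(ii), each of $U_+$ and $U_-$ lies on a line parallel
to $v=p+q$. Each then meets exactly two classes, and no class meets both. So $v$ has
partners $u\in U_+$ and $u'\in U_-$, and $u,u',v$ are linearly independent modulo
$2$. Choose the level function $\ell'$ of the plane of $u$ and $v$ for which
$k=\ell'(u')>0$. There is a lattice point $y=u'/k+\lambda u+\mu v$ with
$0\leq\lambda,\mu<1$. It satisfies $h(y)<2$, and $b(y)\leq\mu<1$ for $b\in F(v)$.
Thus $y$ is a partner of $v$. Since $\ell'(y)=1$, the vectors $u,y,v$ form a basis.
\end{proof}

Call a nonzero linear form $\ell:L\to\Z$ {\em thin} if each of the seven nonzero
classes has a representative in $S$ on which $\ell$ is $0$ or $1$. Three of these
representatives then lie at level $0$ and four at level $1$. By Lemmas \ref{plane}
and \ref{slice}(iii), a thin form yields a frame.

\begin{proposition}\label{thin}
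There exists a thin form.
\end{proposition}

\begin{proof}
Suppose there is none. Let $p,q,v$ be a basis in which $p$ and $q$ are partners of
$v$, and write $(i,j,k)$ for $ip+jq+kv$. The vectors $v,p,p+v,q,q+v$ represent five
classes. The two {\em missing} classes are those with $i$ and $j$ odd. By the
{\em column} $(i,j)$ we mean the set of elements of $S$ with these first two
coordinates. By convexity, the values of $k$ in a column with $i,j$ odd are
consecutive.

Each missing class is represented in one of the four columns $(\pm1,\pm1)$. To see
this, take a representative $(i,j,k)\in S$, say with $|i|\geq|j|$, and apply Lemma
\ref{slice}(i) to the partners $q,v$. The new representative has first coordinate
$\pm1$, and its second coordinate is odd and lies in $[-1,3)$.

If representatives of the two missing classes both have $i=1$, then the form $i$ is
thin. If both have $j=1$, then $j$ is thin. If both have $i+j=0$, then $i+j$ is thin.
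We conclude that
\begin{equation}\label{three}
\hbox{the columns $(1,1)$, $(1,-1)$, $(-1,1)$ together meet at most one class.}
\end{equation}
In particular each of them has at most one element, and the column $(-1,-1)$ is
nonempty.

Let $c=(-1,-1,k)\in S$. From $c+(p+v)+(q+v)=(k+2)v$ we get $k\leq1$. From $c+p+q=kv$
we see that $k\leq-2$ forces $-v\in S$ and $k\geq-3$. When $-v\in S$ we may
{\em reflect}, that is, replace $p,q,v$ by $p+v,\,q+v,\,-v$. The new basis satisfies
the same hypothesis, the columns are preserved, and in the column $(-1,-1)$ the third
coordinate $k$ becomes $-2-k$.

\smallskip\noindent{\em Claim. After a reflection if necessary, $S$ contains vectors
$c=(-1,-1,k)$ and $r=(\pm1,\pm1,k+1)$ with $k\in\{-1,0\}$.}

If the column $(-1,-1)$ has at least two elements, take two consecutive ones. Their
third coordinates lie in $[-3,1]$, and we reflect if the smaller is at most $-2$.

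Otherwise the column has a single element $c$, and we may assume $k\in\{-1,0,1\}$.
The other missing class has a representative $r=(\pm1,\pm1,k')$ in one of the other
three columns, and $r\pm v\notin S$ by (\ref{three}). As $r+v\notin S$, some $b\in\B$
has $b(r)=b(v)=1$. Then $b(p),b(q)\leq0$, and the relations $b(r)=1$ and $b(c)\leq1$
give
$$|k'-1|\ \leq\ |b(p)|+|b(q)|\ \leq\ 1-k.$$
Since $k'-k$ is odd, $(k,k')$ is one of $(0,1)$, $(-1,0)$ and $(-1,2)$. We exclude
the last pair. As $r-v\notin S$, some $b'\in\B$ has $b'(r-v)\geq2$, and so
$b'(v)\leq-1$. For $k=-1$ the inequality $b'(c)\leq1$ gives $b'(p)+b'(q)\geq0$, whence
$|b'(p)|,|b'(q)|\leq1$. For $k'=2$ this yields $b'(r-v)\leq2+b'(v)\leq1$, a
contradiction. The claim is proved.

\smallskip

If $k=0$, then the third coordinate is thin: it is $0$ on $p,q,c$ and $1$ on
$v,p+v,q+v,r$. So $k=-1$, which means $c=-p-q-v$ and $r=\pm p\pm q$.

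Note that $p+q\notin S$. Otherwise $F(p+q)\subseteq F(p)\cup F(q)$ would be disjoint
from $F(v)$, giving $p+q+v\in S$ against (\ref{three}). If $r=p-q$, then
$-q=(r+c+v)/2$ lies in $S$. The case $r=q-p$ is symmetric. If $r=-p-q$, then two of
$p,q,r$ are partners because this triangle is not exceptional, so $-p$ or $-q$ lies
in $S$. Exchanging $p$ and $q$ if necessary, we have in all cases $r=\pm p-q$ and
$-q\in S$.

Now the form $(i,j,k)\mapsto k-j$ is $0$ on $p,\ q+v,\ c$ and is $1$ on
$v,\ p+v,\ -q,\ r$. These seven elements of $S$ lie in different classes. So the form
is thin, a contradiction.
\end{proof}

\noindent{\it Proof of Theorems \ref{main} and \ref{structure}:}
Propositions \ref{triangle} and \ref{thin} show that (b) implies (c). The other
implications were established in Section 2. Hence a normal $\A$ has a frame, and by
Proposition \ref{gb} some initial ideal of $I_\A$ is generated by seven squarefree
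monomials. Its reduced Gr\"obner basis has at most seven elements. \hfill $\Box$

\section{Sharpness}

\noindent{\it Proof of Theorem \ref{sharp}:}
Adjoining the diagonal block $(1\ 1)$ to $\A$ preserves normality and adds to $I_\A$
a linear form in two new variables. Each initial ideal acquires one of these
variables as an extra generator. So in (i) and (iii) it is enough to treat the
smallest codimension.

\smallskip

(i) Consider the matrix
$$\A=\begin{bmatrix}
1&1&1&1&1&1&1\\
0&1&0&1&2&3&1\\
0&2&1&1&1&2&1\\
2&1&1&2&1&0&1
\end{bmatrix},\qquad
\begin{array}{l}
p=(1,1,-1,-1,0,0,0),\\
q=(0,0,1,0,1,0,-2),\\
v=(0,-1,0,1,-2,1,1).
\end{array}$$
It has rank $4$, and $p,q,v\in L$ are linearly independent pairwise partners. They
form a frame, so $\A$ is normal and $I_\A$ has a squarefree initial ideal. The
binomials of $p$, $q$, $p+q+v$ and $v$ are
$$\begin{array}{ll}
f_1=x_1x_2-x_3x_4,\qquad & f_2=x_3x_5-x_7^2,\\
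f_3=x_1x_6-x_5x_7, & f_4=x_4x_6x_7-x_2x_5^2.
\end{array}$$
These four generate $I_\A$, because the other three binomials in Proposition \ref{gb}
are
$$\begin{array}{lll}
p+q: & x_1x_2x_5-x_4x_7^2 & =\ x_5f_1+x_4f_2,\\
p+v: & x_1x_6x_7-x_3x_5^2 & =\ x_7f_3-x_5f_2,\\
q+v: & x_3x_4x_6-x_2x_5x_7 & =\ x_2f_3-x_6f_1.
\end{array}$$
Let $J$ be any squarefree initial ideal. We show that $J$ has at least five minimal
generators. It contains no variable. The quadrics $f_1,f_2,f_3$ have no monomial in
common, so their initial terms are the only quadratic monomials in $J$. Since $J$ is
radical and contains neither $x_7$ nor $x_2x_5$, we have $\ini(f_2)=x_3x_5$ and
$\ini(f_4)=x_4x_6x_7$. The latter is divisible by no term of $f_1,f_2,f_3$. Thus the
four monomials $\ini(f_i)$ are minimal generators of $J$.

Suppose $\ini(f_1)=x_1x_2$. The term order is then positive on $p$, $q$ and $v$, and
hence on their sums. So $\ini(f_3)=x_1x_6$, and $J$ contains $x_3x_4x_6$, which is
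divisible by no $\ini(f_i)$. Suppose $\ini(f_1)=x_3x_4$. Then neither term of
$x_1x_2x_5-x_4x_7^2$ is divisible by any $\ini(f_i)$. In both cases a fifth generator
is needed. The reduced Gr\"obner basis therefore consists of at least five homogeneous
binomials, and does not generate $I_\A$ minimally.

\smallskip

(ii) Let $L\subset\Z^{12}$ be the lattice of all vectors $(y_i-y_j)_{i\neq j}$ with
$y\in\Z^4$. It is saturated of rank $3$ and orthogonal to $(1,\ldots,1)$, so it is
the kernel of a positive matrix $\A$. The images of three unit vectors of $\Z^4$ are
pairwise partners, so $\A$ is normal. The ideal $I_\A$ is of Lawrence type. Hence its
Graver basis, which contains all circuits, is a minimal generating set
\cite[Theorem 7.1]{St}. The circuits are the seven cuts of the complete graph $K_4$.

\smallskip

(iii) In \cite{BGHMW} there is a cone in $\R^6$ whose Hilbert basis consists of ten
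nonnegative vectors, together with a lattice point of the cone that is not a
nonnegative integer combination of any six of them. These vectors form a normal
matrix of corank $4$ without a unimodular triangulation. Its toric ideal has no
squarefree initial ideal. \hfill $\Box$

\medskip

We do not know whether in codimension three the squarefree Gr\"obner basis can always
be chosen with at most one element more than a minimal generating set. Our results
also leave open Sturmfels' question on Cohen-Macaulay initial ideals in codimension
four and higher.

\begin{thebibliography}{99}

\bibitem{Ar} J.~R.~Arkinstall, Minimal requirements for Minkowski's theorem in the
plane I, {\em Bull. Austral. Math. Soc.} 22 (1980), 259--274.

\bibitem{Ba} V.~Batyrev, On the classification of smooth projective toric varieties,
{\em T\^ohoku Math. J.} 43 (1991), 569--585.

\bibitem{BGHMW} W.~Bruns, J.~Gubeladze, M.~Henk, A.~Martin and R.~Weismantel, A
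counterexample to an integer analogue of Carath\'eodory's theorem,
{\em J. Reine Angew. Math.} 510 (1999), 179--185.

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, Low-dimensional lattices VI: Voronoi
reduction of three-dimensional lattices, {\em Proc. Roy. Soc. London A} 436 (1992),
55--68.

\bibitem{CRS} R.~Cori, D.~Rossin and B.~Salvy, Polynomial ideals for sandpiles and
their Gr\"obner bases, {\em Theoret. Comput. Sci.} 276 (2002), 1--15.

\bibitem{DHS} P.~Dueck, S.~Ho\c{s}ten and B.~Sturmfels, Normal toric ideals of low
codimension, {\em J. Pure Appl. Algebra} 213 (2009), 1636--1641; arXiv:0801.3826.

\bibitem{HT} S.~Ho\c{s}ten and R.~R.~Thomas, Gomory integer programs,
{\em Math. Program.} 96 (2003), 271--292; arXiv:math/0106031.

\bibitem{OT} E.~O'Shea and R.~R.~Thomas, Toric initial ideals of $\Delta$-normal
configurations: Cohen-Macaulayness and degree bounds, {\em J. Algebraic Combin.} 21
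(2005), 247--268.

\bibitem{Ra} S.~Rabinowitz, A census of convex lattice polygons with at most one
interior lattice point, {\em Ars Combin.} 28 (1989), 83--96.

\bibitem{Se} A.~Seb\H{o}, Hilbert bases, Carath\'eodory's theorem and combinatorial
optimization, in {\em Integer Programming and Combinatorial Optimization}, University
of Waterloo Press, 1990, 431--455.

\bibitem{St} B.~Sturmfels, {\em Gr\"obner Bases and Convex Polytopes}, University
Lecture Series 8, American Mathematical Society, 1996.

\end{thebibliography}

\end{document}
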